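\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\CP}{{\mathbb C}P}
\newcommand{\CPb}{\overline{{\mathbb C}P^2}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ro}{\mathring{r}}

\title{The Normalized Ricci Flow and Exotic Smooth Structures:\\ A Short Proof with Explicit Examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishida proved that, for every natural number $\ell$, some simply connected topological 4-manifold has $\ell$ smooth structures which carry non-singular solutions to the normalized Ricci flow and infinitely many which carry none, all with negative Yamabe invariant. His proof depends on two geography theorems of Braungardt and Kotschick. In this article, we give a short proof which needs neither. They are replaced by double covers of one del Pezzo surface and by a fiber sum built from a product of two Riemann surfaces, with all characteristic numbers in closed form. We also derive LeBrun's Weyl curvature estimate directly from the ordinary Seiberg-Witten equations.
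\end{abstract}

\section{Introduction}

Let $X$ be a closed connected oriented smooth 4-manifold. The normalized Ricci flow on $X$, introduced by Hamilton \cite{ha-0}, is the volume-preserving evolution
\[
\frac{\partial g}{\partial t}=-2Ric_g+\frac12\,\overline{s}_g\,g,
\]
where $\overline{s}_g$ is the mean value of the scalar curvature $s_g$. We use the terminology of \cite{ha-1,ishida}.

\begin{defn}
A solution $\{g(t)\}$ defined for all $t\in[0,\infty)$ is non-singular if its curvature tensor is bounded on $X\times[0,\infty)$, and quasi-non-singular if its scalar curvature is bounded there.
\end{defn}

Recall also the Yamabe invariant
\[
\Y(X)=\sup_{[g]}Y_{[g]},\qquad
Y_{[g]}=\inf_{u>0}\frac{\int_X(6|\nabla u|^2+s_gu^2)\,d\mu_g}{(\int_Xu^4\,d\mu_g)^{1/2}}.
\]
By work of Fang, Zhang and Zhang \cite{fzz}, if $\Y(X)<0$ and a quasi-non-singular solution exists, then the Euler characteristic and signature satisfy $2\chi(X)>3|\tau(X)|$. This is called the strict FZZ inequality, and it involves only the homotopy type. Ishida discovered that the smooth structure is a further obstruction. Our purpose is to give a simpler proof of his main theorem:

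\begin{main}[\cite{ishida}]\label{main-A}
Given a natural number $\ell$, there is a closed simply connected non-spin topological 4-manifold $X_\ell$ which has
\begin{itemize}
\item at least $\ell$ pairwise non-diffeomorphic smooth structures with $\Y<0$ carrying non-singular solutions to the normalized Ricci flow, the existence of which forces $2\chi>3|\tau|$;
\item infinitely many pairwise non-diffeomorphic smooth structures with $\Y<0$ carrying no quasi-non-singular solution, and hence no non-singular one.
\end{itemize}
\end{main}

Our proof shows that one can take
\begin{equation}\label{X}
X_\ell=(2n^2+4n+3)\,\CP^2\,\#\,(6n^2+20n+19)\,\CPb,\qquad n=\prod_{i=1}^{\ell}(i^2+i+1).
\end{equation}
Write $c_1^2=2\chi+3\tau$. The analytic part of the proof is the following form of Ishida's obstruction, which we also prove.

\begin{main}\label{main-B}
Let $Z$ be a closed simply connected oriented smooth 4-manifold with $b^+(Z)\ge2$, $c_1^2(Z)>0$ and non-zero Seiberg-Witten invariant. Then $N=Z\#k\CPb$ has $\Y(N)<0$ for every $k\ge0$. If $3k>c_1^2(Z)$, then $N$ carries no quasi-non-singular solution to the normalized Ricci flow.
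\end{main}

As in \cite{ishida}, we compare such blow-ups with surfaces whose canonical bundle is ample. This plan comes from the work of LeBrun \cite{leb-96} and Kotschick \cite{kot} on Einstein metrics. Related results for small or non-simply connected manifolds appear in \cite{irs,is,torres}.

The hard point is to fit $\ell$ such surfaces and infinitely many obstructed blow-ups into one homeomorphism type. In \cite{ishida} this is done by quoting two theorems of Braungardt and Kotschick \cite{bk}. The first, which extends work of Salvetti \cite{sal}, uses a tower of double covers of the plane followed by sixteen further cyclic covers. Their degrees are found by means of clusters of primes and a lemma on sums of squares. The second fills the region $0<c_1^2\le(9-\delta)\frac{\chi+\tau}{4}-d_\delta$ with symplectic manifolds, using building blocks near the Bogomolov-Miyaoka-Yau line. We make three simplifications.

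\begin{itemize}
\item The towers are replaced by double covers of $\CP^2\#3\CPb$. The number theory reduces to the remark that the triple $(1,i^2,(i+1)^2)/(i^2+i+1)$ has first and second elementary symmetric functions equal to $2$ and $1$ for every $i$. As in Catanese \cite{cat} and in \cite{sal,bk}, the surfaces are distinguished by the divisibility of their canonical classes.
\item Symplectic geography is replaced by one manifold: the square of a surface of genus $n+1$, made simply connected by Gompf's method \cite{gompf}. It has the same $b^+$ as our double covers and exactly twice their $c_1^2$. Knot surgery \cite{fs} then varies its smooth structure.
\item LeBrun's Weyl curvature estimate has been proved by conformal rescaling \cite{leb-01,leb-06} and by perturbing the monopole equations \cite{fm}. We use the same Weitzenb\"ock formulas, but apply one of them to $\sigma(\Phi)/|\Phi|$ in place of $\sigma(\Phi)$. Then neither device is needed.
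\end{itemize}

The estimate along the flow is that of Hamilton \cite{ha-1} and Fang-Zhang-Zhang \cite{fzz}, condensed into one monotone quantity. The stable cohomotopy invariants, Perelman's invariant and the K\"ahler-Ricci flow, which all appear in \cite{ishida}, are not used. No result of \cite{ishida}, \cite{fzz} or \cite{bk} is assumed.

Section \ref{flow} treats the flow, and Section \ref{monopoles} the curvature bounds. Theorem \ref{main-B} is deduced in Section \ref{obstruction}. Section \ref{final} contains the two constructions and the proof of Theorem \ref{main-A}, and Section \ref{remarks} some closing comments.

\section{A Hitchin-Thorpe Type Inequality for Negative Yamabe Invariant}\label{flow}

Put $s^-_g=\max(-s_g,0)$ and let $\|\cdot\|$ denote the $L^2$ norm. We omit the metric and the volume form from the notation when they are clear. We begin with a well-known reformulation of the condition $\Y<0$.

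\begin{lem}\label{yamabe}
For $\kappa>0$, we have $\Y(X)\le-\kappa$ if and only if $\|s^-_g\|\ge\kappa$ for every metric $g$ on $X$.
\end{lem}

\begin{proof}
The Cauchy-Schwarz inequality gives $Y_{[g]}\ge-\|s_g^-\|$, which proves necessity. By the solution of the Yamabe problem \cite{lp}, each class $[g]$ contains a unit-volume metric of constant scalar curvature $Y_{[g]}$. For this metric, $\|s^-\|\ge\kappa$ means $Y_{[g]}\le-\kappa$.
\end{proof}

Let $W^\pm$ be the two halves of the Weyl curvature, and let $\ro$ be the trace-free Ricci curvature. For every metric, the Gauss-Bonnet and signature formulas give
\begin{equation}\label{GB}
96\pi^2(2\chi\pm3\tau)(X)=\int_X\big(s^2+48|W^\pm|^2-12|\ro|^2\big).
\end{equation}
The flow serves only to remove the last term.

\begin{prop}[cf.\ \cite{fzz,ishida}]\label{HT}
If $\Y(X)<0$ and $X$ carries a quasi-non-singular solution, then
\[
96\pi^2(2\chi\pm3\tau)(X)\ \ge\ \inf_g\int_X\big(s^2+48|W^\pm|^2\big)\ \ge\ \Y(X)^2 .
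\]
In particular, $2\chi(X)>3|\tau(X)|$.
\end{prop}

\begin{proof}
Rescale the metric and time by a constant so that the volume is $1$. Let $|s|\le C$, and put $\kappa=-\Y(X)$ and $\hat s(t)=\min_Xs_{g(t)}$. By Lemma \ref{yamabe}, $\hat s\le-\kappa$. The standard evolution equations \cite{ha-0} are
\[
\partial_ts=\Delta s+2|\ro|^2+\tfrac12s(s-\overline s),\qquad
\partial_t\,d\mu=-(s-\overline s)\,d\mu .
\]
The function $\hat s$ is locally Lipschitz. Evaluating the first equation at a minimum point gives, for almost every $t$,
\[
\frac{d\hat s}{dt}\ \ge\ \frac12\hat s(\hat s-\overline s)\ \ge\ \frac\kappa2(\overline s-\hat s).
\]
Next, $\int s(s-\overline s)=\int(s-\hat s)(s-\overline s)\le2C(\overline s-\hat s)$, and so
\[
\frac{d\overline s}{dt}=2\int_X|\ro|^2-\frac12\int_Xs(s-\overline s)\ \ge\ 2\|\ro\|^2-C(\overline s-\hat s).
\]
Together these give
\[
\frac{d}{dt}\Big(\overline s+\frac{2C}{\kappa}\hat s\Big)\ \ge\ 2\|\ro\|^2 .
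\]
The function in parentheses is bounded on $[0,\infty)$, so $\inf_t\|\ro\|=0$. The first inequality now follows from (\ref{GB}), and the second from Lemma \ref{yamabe}.
\end{proof}

\section{Curvature Bounds from Basic Classes}\label{monopoles}

In this section, $X$ is simply connected with $b^+(X)\ge2$. Its Seiberg-Witten invariant $SW_X$ is a finitely supported integer-valued function on the characteristic elements of $H^2(X,\ZZ)$, preserved up to sign by orientation-preserving diffeomorphisms \cite{w,morgan}. Elements of its support are called basic classes. A basic class $\mathfrak a$ satisfies $\mathfrak a^2\ge c_1^2(X)$, because its moduli space has non-negative expected dimension. Moreover, for every metric, the monopole equations
\[
D_A\Phi=0,\qquad F_A^+=i\sigma(\Phi)
\]
have a smooth solution for the spin$^c$ structure with first Chern class $\mathfrak a$. Here $\sigma:S^+\to\Lambda^+$ is the natural parallel quadratic map. In suitable orthonormal frames, $h=2\sqrt2\,\sigma$ is the Hopf map
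\[
h(z,w)=(|z|^2-|w|^2,\ 2z\overline w).
\]
It sends the unit sphere to the unit sphere, and its differential there has operator norm $2$.

We need two standard Weitzenb\"ock formulas, with the conventions of \cite[\S\S2--3]{leb-06}. The formula for the Dirac operator shows that a solution satisfies
\begin{equation}\label{W1}
\int_X\big(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\big)=0 .
\end{equation}
On self-dual 2-forms, the non-negative operator $(d+d^*)^2$ equals $\nabla^*\nabla-2W^++s/3$. Since $W^+$ is trace-free, its eigenvalues have absolute value at most $\sqrt{2/3}\,|W^+|$. Hence
\begin{equation}\label{W2}
\int_X|\nabla\psi|^2\ \ge\ -\frac13\int_X\big(s+2\sqrt6\,|W^+|\big)|\psi|^2
\end{equation}
for every smooth self-dual 2-form $\psi$. By approximation in $W^{1,2}$, this also holds for Lipschitz $\psi$.

Given a metric, let $\mathfrak a^+$ denote the self-dual part of the harmonic representative of $\mathfrak a$.

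\begin{prop}[cf.\ \cite{leb-01}]\label{bounds}
If $\mathfrak a$ is a basic class of $X$, then every metric on $X$ satisfies
\[
\|s^-\|^2\ge32\pi^2(\mathfrak a^+)^2,\qquad
\int_X\big(s^2+48|W^+|^2\big)\ge64\pi^2(\mathfrak a^+)^2 .
\]
\end{prop}

\begin{proof}
Take a solution $(A,\Phi)$. The harmonic part of $\frac{i}{2\pi}F_A^+$ is $\mathfrak a^+$, so $\int|\Phi|^4=8\int|F_A^+|^2\ge32\pi^2(\mathfrak a^+)^2$. By Cauchy-Schwarz, for any continuous function $V$,
\begin{equation}\label{CS}
\int_X|\Phi|^4\le\int_XV|\Phi|^2\quad\Longrightarrow\quad\|V\|^2\ge32\pi^2(\mathfrak a^+)^2 .
\end{equation}
By (\ref{W1}) we may take $V=s^-$. This is the first bound.

For the second, put $\psi=h(\Phi)/|\Phi|$, with $\psi=0$ where $\Phi=0$. Then $|\psi|=|\Phi|$. The fiberwise map $\Phi\mapsto\psi$ is homogeneous of degree one and smooth away from $0$, so $\psi$ is Lipschitz. Where $\Phi\ne0$, write $\Phi=\rho\phi$ with $\rho>0$ and $|\phi|=1$. Then $\psi=\rho\,h(\phi)$, and
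\[
|\nabla\psi|^2=|d\rho|^2+\rho^2|\nabla h(\phi)|^2\le|d\rho|^2+4\rho^2|\nabla_A\phi|^2\le4|\nabla_A\Phi|^2 .
\]
On the zero set of $\psi$ we have $\nabla\psi=0$ almost everywhere. Thus (\ref{W1}) and (\ref{W2}) give
\[
\int_X|\Phi|^4\ \le\ -\int_X\big(|\nabla\psi|^2+s|\psi|^2\big)\ \le\ \int_X\frac23\big(\sqrt6\,|W^+|-s\big)|\Phi|^2 .
\]
So (\ref{CS}) applies to $V=\frac23(\sqrt6\,|W^+|-s)$. Finally, Cauchy-Schwarz in ${\mathbb R}^2$ gives
\[
V^2\le\tfrac49\big(1+\tfrac18\big)\big(s^2+48|W^+|^2\big)=\tfrac12\big(s^2+48|W^+|^2\big).\qedhere
\]
\end{proof}

\section{An Obstruction to Quasi-Non-Singular Solutions}\label{obstruction}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{main-B}]
Let $\mathfrak a$ be a basic class of $Z$, and let $E$ be the sum of the $k$ exceptional classes. The blow-up formula \cite{fs-blow} says that
\begin{equation}\label{blow}
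|SW_N(\mathfrak a\pm E)|=|SW_Z(\mathfrak a)|,
\end{equation}
so $\mathfrak a+E$ and $\mathfrak a-E$ are basic classes of $N$. For any metric on $N$,
\[
\tfrac12\big((\mathfrak a+E)^+\big)^2+\tfrac12\big((\mathfrak a-E)^+\big)^2=(\mathfrak a^+)^2+(E^+)^2\ge\mathfrak a^2\ge c_1^2(Z).
\]
Proposition \ref{bounds} therefore shows that every metric on $N$ satisfies
\[
\|s^-\|^2\ge32\pi^2c_1^2(Z),\qquad\int_N\big(s^2+48|W^+|^2\big)\ge64\pi^2c_1^2(Z).
\]
The first bound and Lemma \ref{yamabe} give $\Y(N)<0$. If $N$ carries a quasi-non-singular solution, the second bound and Proposition \ref{HT} give
\[
c_1^2(Z)-k=c_1^2(N)\ge\tfrac23\,c_1^2(Z),
\]
that is, $3k\le c_1^2(Z)$.
\end{proof}

\section{Proof of Theorem \ref{main-A}}\label{final}

Both of our families will have
\begin{equation}\label{numbers}
\chi=8n^2+24n+24,\qquad\tau=-4(n+2)^2,
\end{equation}
and so $c_1^2=4n^2$. We start with the obstructed family, for which we recall three standard tools.

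\begin{itemize}
\item (Gompf \cite[Lemma 1.6 and Theorem 1.4]{gompf}.) In a closed symplectic 4-manifold, disjoint Lagrangian tori with linearly independent real homology classes become symplectic after a small perturbation of the form. Symplectic 4-manifolds can be fiber summed along symplectic tori of square zero so that the result is symplectic. In such a sum, $\chi$ and $\tau$ add.
\item (Taubes \cite{taubes}.) The canonical class of a closed symplectic 4-manifold with $b^+\ge2$ is a basic class.
\item (Fintushel and Stern \cite[Theorem 1.1]{fs}.) Let $Z$ be simply connected with $b^+\ge2$. Let $F\subset Z$ be a smooth fiber in a cusp neighborhood, with $[F]\ne0$ and $\pi_1(Z\setminus F)=1$. Let $P$ be a symmetric integral Laurent polynomial with $P(1)=1$. Then there is a smooth manifold $Z_P$, orientedly homeomorphic to $Z$, with $SW_{Z_P}=SW_Z\cdot P(x)$ in the group ring $\ZZ[H^2(Z,\ZZ)]$, where $x=\exp(2[F])$.
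\end{itemize}

Let $E(1)=\CP^2\#9\CPb$ be a rational elliptic surface with a section and a cusp fiber \cite{gs}. It has $\chi=12$ and $\tau=-8$. The complement of a regular fiber is simply connected, since a meridian of that fiber bounds a disk in the section.

\begin{prop}\label{non-prop}
For every $n\ge1$, there are infinitely many pairwise non-diffeomorphic closed simply connected 4-manifolds which satisfy (\ref{numbers}), have $\Y<0$, and carry no quasi-non-singular solution.
\end{prop}

\begin{proof}
Let $\Sigma$ be a closed surface of genus $n+1$. Take standard simple closed curves $a_i,b_i$ on it, indexed by $i\in\ZZ/(n+1)$, so that $a_i$ crosses $b_i$ once and there are no other intersections. In $\Sigma\times\Sigma$, with a product symplectic form, consider the $2n+2$ Lagrangian tori
\[
T_i=a_i\times a_i,\qquad T_i'=b_i\times b_{i+1}.
\]
They are disjoint, because a point of $T_i\cap T'_j$ would require $i=j=j+1$. They have square zero, and their classes are linearly independent by the K\"unneth formula. Make them symplectic, and fiber sum with a copy of $E(1)$ along each of them. The resulting symplectic manifold $Z$ has
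\begin{equation}\label{Z}
\chi(Z)=4n^2+24(n+1),\qquad\tau(Z)=-16(n+1),\qquad c_1^2(Z)=8n^2 .
\end{equation}
The pieces glued in are simply connected. By van Kampen's theorem, $\pi_1(Z)$ is therefore the quotient of $\pi_1(\Sigma\times\Sigma)$ by the normal closure of the loops on the tori. These include every $a_i$ and $b_i$ in each factor, so $\pi_1(Z)=1$. It follows that $b^+(Z)=2n^2+4n+3$, and $SW_Z\ne0$ by Taubes' theorem.

Let $F$ be a regular fiber near the cusp in the copy of $E(1)$ attached along $T_1$. We check that $\pi_1(Z\setminus F)=1$. This group is normally generated by a meridian of $F$, which slides along the section to a meridian of $T_1$. The torus $b_1\times b_1$ meets $T_1$ transversely in one point and misses the other tori. So this meridian is conjugate to a commutator of two loops, one of which is $b_1\times\{y\}$ with $y\in b_1\setminus a_1$. Move $y$ through the connected surface $\Sigma\setminus(a_1\cup b_2)$ until it lies next to $b_2$. The loop $b_1\times\{y\}$ misses all the tori on the way. It ends in the simply connected piece attached along $T_1'$, and so it is trivial in $Z\setminus F$. This proves that $\pi_1(Z\setminus F)=1$. It also shows that $[F]\ne0$, since otherwise the meridian would be non-zero in $H_1(Z\setminus F,\ZZ)$.

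The theorem of Fintushel and Stern now gives manifolds $Z_j$, $j\ge0$, homeomorphic to $Z$, with
\[
SW_{Z_j}=SW_Z\cdot\big(1+j(x-2+x^{-1})\big).
\]
The group ring is an integral domain and $x\ne1$. Hence $SW_{Z_j}\ne0$ and $SW_Z\cdot(x-2+x^{-1})\ne0$. The latter implies $\max|SW_{Z_j}|\to\infty$ as $j\to\infty$. Put
\[
N_j=Z_j\,\#\,4n^2\,\CPb .
\]
By (\ref{Z}), $N_j$ satisfies (\ref{numbers}). Since $3\cdot4n^2>8n^2$, Theorem \ref{main-B} shows that $\Y(N_j)<0$ and that $N_j$ carries no quasi-non-singular solution. Any diffeomorphism between two of the $N_j$ preserves orientation, as $\tau\ne0$, and so it preserves $\max|SW_{N_j}|$. This number is unbounded by (\ref{blow}). Thus the $N_j$ represent infinitely many diffeomorphism types.
\end{proof}

For the other family, we recall two facts about a compact complex surface $M$ with ample canonical class $K_M$. By Aubin \cite{aubin} and Yau \cite{yau}, $M$ has a K\"ahler-Einstein metric. If $b^+(M)\ge2$, its basic classes are exactly $\pm K_M$ \cite{w,morgan}.

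\begin{prop}\label{exis-prop}
Let $q_i=i^2+i+1$ and $n=q_1\cdots q_\ell$. There are pairwise non-diffeomorphic simply connected algebraic surfaces $M_1,\dots,M_\ell$ which satisfy (\ref{numbers}), have $\Y<0$, and carry non-singular solutions.
\end{prop}

\begin{proof}
Let $S$ be the blow-up of $\CP^2$ at three non-collinear points, with exceptional curves $e_1,e_2,e_3$. The lines through each of the three points form a base-point-free pencil on $S$. The classes $f_1,f_2,f_3$ of these pencils satisfy
\[
f_j\cdot f_k=1-\delta_{jk},\qquad f_j\cdot e_k=\delta_{jk},
\]
and $-K_S=f_1+f_2+f_3$ is very ample. For $1\le i\le\ell$, put
\[
D_i=\frac{n}{q_i}\big(f_1+i^2f_2+(i+1)^2f_3\big),\qquad L_i=D_i-K_S .
\]
Each of these is $-K_S$ plus a base-point-free class, and so is very ample. The identities
\[
1+i^2+(i+1)^2=2q_i,\qquad i^2+(i+1)^2+i^2(i+1)^2=q_i^2
\]
show that, for every $i$,
\[
-K_S\cdot D_i=4n,\qquad D_i^2=2n^2 .
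\]

Choose general sections $\alpha,\beta,\gamma$ of $L_i$, and define
\[
M_i=\{\alpha u^2+\beta uv+\gamma v^2=0\}\subset S\times\CP^1,
\]
where $[u:v]$ are coordinates on $\CP^1$. This is a general member of a very ample linear system, so it is smooth by Bertini's theorem. By the Lefschetz hyperplane theorem, $M_i$ is connected and simply connected, and the projection $p:M_i\to S$ is surjective on $H_2(\,\cdot\,,\ZZ)$. Three general sections of $L_i$ have no common zero, so $p$ is finite of degree two. Adjunction gives
\[
K_{M_i}=p^*(K_S+L_i)=p^*D_i .
\]
Hence $K_{M_i}$ is ample, and $c_1^2(M_i)=2D_i^2=4n^2$. The ideal sheaf of $M_i$ is ${\mathcal O}_S(-L_i)\boxtimes{\mathcal O}_{\CP^1}(-2)$, so Riemann-Roch gives
\[
\chi({\mathcal O}_{M_i})=1+\chi({\mathcal O}_S(-L_i))=2+\tfrac12L_i\cdot D_i=n^2+2n+2 .
\]
The formulas $\chi=12\chi({\mathcal O})-c_1^2$ and $\tau=c_1^2-8\chi({\mathcal O})$ now yield (\ref{numbers}), and $b^+(M_i)=2n^2+4n+3$.

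Theorem \ref{main-B} with $k=0$ gives $\Y(M_i)<0$. The K\"ahler-Einstein metric of $M_i$ is a stationary solution to the normalized Ricci flow, and therefore a non-singular one.

Finally, $D_i$ is divisible by $n/q_i$, and $D_i\cdot e_1=n/q_i$. Since $p_*$ is surjective, the values of $K_{M_i}$ on $H_2(M_i,\ZZ)$ are exactly the multiples of $n/q_i$. A diffeomorphism $M_i\to M_j$ preserves orientation, as $\tau\ne0$, so it matches the basic classes $\pm K_{M_i}$ and $\pm K_{M_j}$. This forces $q_i=q_j$, and hence $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-A}]
Take $n$ as in Proposition \ref{exis-prop}. The manifolds of Propositions \ref{non-prop} and \ref{exis-prop} are simply connected and satisfy (\ref{numbers}). They all have $b^+=2n^2+4n+3$ and $b^-=6n^2+20n+19$. Each $q_i$ is odd, so $n$ is odd and $\tau=-4(n+2)^2$ is not divisible by $8$. Their intersection forms are therefore odd and indefinite, and hence diagonalizable over $\ZZ$. By Freedman's theorem \cite{free}, closed simply connected smooth 4-manifolds with isomorphic intersection forms are homeomorphic. So all of them are homeomorphic to the non-spin manifold $X_\ell$ of (\ref{X}).

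Proposition \ref{exis-prop} supplies the $\ell$ smooth structures with non-singular solutions, and Proposition \ref{HT} shows that these solutions force $2\chi>3|\tau|$. Proposition \ref{non-prop} supplies the infinitely many smooth structures without quasi-non-singular solutions.
\end{proof}

\section{Concluding Remarks}\label{remarks}

The proof works for any positive odd common multiple $n$ of $q_1,\dots,q_\ell$, so it gives infinitely many homeomorphism types for each $\ell$. For $\ell=1$ and $n=3$, the manifold is $33\,\CP^2\#133\,\CPb$. For $\ell=2$ and $n=21$, the classes $D_1$ and $D_2$ have coefficients $(7,7,28)$ and $(3,12,27)$, and the canonical classes have divisibilities $7$ and $3$.

Since Einstein metrics are stationary solutions, none of the $N_j$ admits one. We thus also recover the result of \cite{bk} that one topological 4-manifold can have arbitrarily many smooth structures with Einstein metrics and infinitely many without. The further conclusions of \cite{bk}, on the density of the Chern ratios and on stabilization by one copy of $\CP^2$, are not part of Theorem \ref{main-A}, and we do not reprove them.

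\end{document}
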